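# A short proof of the subquadratic bounds for 3POL

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 3POL problem asks whether a fixed trivariate polynomial vanishes somewhere on the product of three sets of $n$ reals. Barba, Cardinal, Iacono, Langerman, Ooms and Solomon proved that it has algebraic decision trees of depth $O(n^{12/7+\varepsilon})$ and a subquadratic real-RAM algorithm. We give a short proof of both results, using only the Tarski–Seidenberg theorem and Hoeffding's inequality. It needs no cuttings, vertical decompositions, polynomial partitions, dominance reporting or primal–dual recursion. It also replaces $n^\varepsilon$ by a power of $\log n$.

## 1. Introduction

Fix $F\in\mathbb R[x,y,z]$ of degree at most $d$. Given sets $A,B,C$ of $n$ reals each, **3POL** asks whether $F(a,b,c)=0$ for some $(a,b,c)\in A\times B\times C$.

We use the two models of Barba et al. [1].

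- A *bounded-degree algebraic decision tree* branches on signs of constant-degree polynomials, each involving a constant number of input numbers. Computation that does not inspect the input is free.
- The *real RAM* has comparisons and the four arithmetic operations. It cannot extract roots.

Implied constants depend only on $d$, and we assume that $n$ is large.

**Theorem.** *For every $F$, 3POL can be solved deterministically*

*(a) by a bounded-degree algebraic decision tree of depth $O(n^{12/7}\log^{10/7}n)$;*

*(b) in time $O\big(n^2(\log\log n)^{3/2}/(\log n)^{1/2}\big)$ on the real RAM.*

### Previous results

Barba et al. [1] proved (b), and proved (a) with depth $O(n^{12/7+\varepsilon})$. To my knowledge, $12/7$ is still the best exponent for general $F$. Chan [2] obtained time $O(n^2(\log\log n)^{O(1)}/\log^2 n)$ for 3SUM and extended his method to algebraic 3SUM. That method is faster than (b) and more elaborate, and we do not match its bound.

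The main step of (a) is a version of Hopcroft's problem: compare $N$ points with $N$ curves at a cost of about $N^{4/3}$. General theorems for this task are now available. Cardinal and Sharir [3] use multilevel polynomial partitions, and Agarwal, Ezra and Sharir [4] use hierarchical cuttings and pseudo-line duality. For straight lines, Chan and Zheng [5] achieve $O(N^{4/3})$, also using cuttings. Quoting such a theorem would only move the difficulty elsewhere, so we prove the decision-tree version directly.

Much more is known for 3SUM itself. It has decision trees of depth $O(n\log^2n)$ [6] and truly subquadratic algorithms [7, 8]. I know of no published extension of these results to general $F$.

### What is new

The contribution is a simpler proof. We keep the reduction of [1] to sorting within small blocks, which builds on Fredman [9] and on Grønlund and Pettie [10]. We replace each of the three technical parts of [1].

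| Task | In [1] | Here |
|---|---|---|
| Handle general $F$ | Treat $z=f(x,y)$ first, then extend both algorithms using resultants, root interleavings and continuity | One normal form, with no continuity or genericity assumptions |
| Real-RAM bound | Enumerate permutations and solve polynomial dominance reporting by lifting, hierarchical cuttings and a two-parameter recurrence | Two binary searches per pair, then a table lookup |
| Decision-tree bound | Vertical decompositions, cuttings and a primal–dual recursion | Sort the points by level and abscissa, cut the list into equal runs, and use the same two binary searches |

The last replacement is the main point. In the sorted list, the points whose position relative to a given curve is still unknown form only a few contiguous segments. So the plane never has to be decomposed.

Several ingredients are classical, and we prove them in the form we need.

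- Lemma 2 is the slab method of Dobkin and Lipton [11].
- Lemma 5 uses the merge-and-halve technique of Matoušek and Chazelle [12, 13].
- The table lookup is the "Four Russians" idea.
- Grouping the points and then searching each group in the dual plane is the standard plan for Hopcroft's problem [5, §2]. Levels have long been used to construct cuttings [14].

## 2. Two tools

First sort $A$, $B$ and $C$, at cost $O(n\log n)$.

Call a predicate *definable* if it is expressed by a first-order formula over $(\mathbb R,+,\cdot,<)$ of length $O(1)$, with the coefficients of $F$ as parameters. A function into $\overline{\mathbb R}=\mathbb R\cup\{\pm\infty\}$ is definable if its finite graph is definable, as are the sets where it equals $+\infty$ and $-\infty$. It need not be continuous.

The **Tarski–Seidenberg theorem** [15] says that every first-order formula over the reals is equivalent to a Boolean combination of polynomial sign conditions in its free variables. We use only $O(1)$ formulas, so they can be converted in advance. Evaluating a definable predicate at input numbers then costs $O(1)$ in both models. We call this a *test*.

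In particular, $O(1)$ tests compare the values of two definable functions, with outcome $<$, $=$ or $>$. The values themselves are never computed.

**Lemma 1 (thresholds).** *Let $\Phi(u,y)$ be a definable predicate, where $u$ is a tuple and $y\in\mathbb R$. There are $O(1)$ definable functions $\theta_i(u)$ such that $\Phi(u,y)$ is a fixed Boolean combination of comparisons between $y$ and the $\theta_i(u)$.*

*Proof.* After eliminating quantifiers, we see that $\{y:\Phi(u,y)\}$ is a union of $O(1)$ points and intervals. Let $(\alpha_i,\beta_i)$ be the components of its interior, and let $\gamma_i$ be its remaining points. Number both from left to right, and set unused values to $+\infty$. These are definable functions of $u$, and
$$\Phi(u,y)\iff\bigvee_i\big(\alpha_i(u)<y<\beta_i(u)\ \text{ or }\ y=\gamma_i(u)\big).\qquad\square$$

Thus, for fixed $u$, the predicate changes value only $O(1)$ times as $y$ increases. If $u$ consists of input numbers, then $O(1)$ binary searches determine $\Phi(u,y)$ for all $y$ in $A$, or in $B$, or in $C$. We call this a *scan*. It costs $O(\log n)$ and returns $O(1)$ intervals of indices.

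**Lemma 2 (codes).** *Let $\Phi(p,q)$ be a definable predicate on $\mathbb R^2\times\mathbb R^2$. Let $U$ be a list of at most $t$ elements of $A^2$, where $t\ge2$. We can preprocess $U$ with $O(t^2\log n)$ tests, in time $t^{O(1)}\log n$, so that the following holds.*

*Given $q\in B^2$, we can compute in time $O(\log t)$ a code for $q$, which is one of $O(t^3)$ possibilities. The code determines $\Phi(p,q)$ for every $p\in U$, without further tests.*

*Proof.* Write $q=(b,b')$. By Lemma 1, it suffices to compare $b'$ with the $O(t)$ values $\theta_i(p,b)$, $p\in U$.

Regard these values as functions of $b$. Use scans to compare every two of them at all $b\in B$. Each comparison changes outcome $O(1)$ times. So $B$ splits into $O(t^2)$ intervals, called slabs, on each of which the order of all the functions, including ties, is constant and known. Store this order for each slab.

Given $(b,b')$, find the slab of $b$ by binary search. Then use the stored order to locate $b'$ among the distinct values $\theta_i(p,b)$ by a second binary search, recording equality if it occurs. The code is the pair (slab, position). $\square$

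## 3. Reduction to sorting

Using $2n$ scans, check whether there is a solution with $a=\min A$ or $c=\min C$. If there is, stop. Otherwise, for $a\in A$, $b\in B$ and $c\in C$, neither $F(a,b,\cdot)$ nor $F(\cdot,b,c)$ is the zero polynomial. Each therefore has at most $d$ roots.

For $1\le s\le d$, let $\rho_s(a,b)$ be the $s$-th smallest real root of $F(a,b,\cdot)$, or $+\infty$ if there is no such root. These functions are definable. We must decide whether some $\rho_s(a,b)$ belongs to $C$.

Let $2\le g\le\sqrt n$ be an integer, and put $k=\lceil n/g\rceil$. Split $A$ into blocks $A_1,\dots,A_k$ of $g$ consecutive elements, padding the last block with copies of its maximum. Split $B$ in the same way.

The *cell* $(i,j)$ has $dg^2$ values $\rho_s(a,b)$, with $a\in A_i$ and $b\in B_j$. Name each value by $s$ and the positions of $a$ and $b$ within their blocks. The *order* of the cell is the list of these names sorted by value, with ties broken lexicographically.

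**Lemma 3.** *Given the orders of all cells, 3POL can be solved in time $O(n^2\log g/g)$.*

*Proof.* Fix $c\in C$, and let $Z=\{(x,y):F(x,y,c)=0\}$. Put $I_i=[\min A_i,\max A_i]$ and $J_j=[\min B_j,\max B_j]$. The boxes $I_i\times J_j$ are pairwise disjoint. We claim that $Z$ meets only $O(k)$ of them.

Each line $y=\min B_j$ contains at most $d$ points of $Z$. So at most $dk$ boxes meet $Z$ on their bottom side. If $Z$ meets $I_i\times J_j$ but misses its bottom side, then the predicate
$$\exists x\in I_i:\ F(x,y,c)=0$$
takes both truth values as $y$ ranges over $J_j$. By Lemma 1, for each $i$ this happens for only $O(1)$ indices $j$. The claim follows.

To find these boxes, use a quadtree on the block indices. Its nodes at height $h$ are the boxes obtained by merging blocks $2^h$ at a time. The same argument shows that $Z$ meets $O(\lceil k/2^h\rceil)$ of them. Descend from the root, expanding only boxes that meet $Z$. This takes one test per visited node, and $O(k)$ time in total.

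In each cell found, binary search for $c$ in time $O(\log g)$. Summing over $c\in C$ gives $O(nk\log g)$. $\square$

It remains to find the orders. Following Fredman, we regroup the four numbers in a comparison, and define $d^2$ definable predicates
$$\Phi_{ss'}\big((a,a'),(b,b')\big)\iff\rho_s(a,b)<\rho_{s'}(a',b').$$
Their values on $A_i^2\times B_j^2$ determine the order of cell $(i,j)$.

## 4. The real-RAM algorithm

Let $g=\lfloor\delta\sqrt{\log n/\log\log n}\rfloor$ for a small constant $\delta>0$. Process the blocks of $A$ in $O(n/g^2)$ batches, each of at most $g$ blocks.

Fix a batch. Let $U$ list the pairs in $A_i^2$ for all blocks $A_i$ in the batch, so that $|U|\le g^3$. Apply Lemma 2 to $U$ and each $\Phi_{ss'}$.

The *key* of a block $B_j$ is the sequence of the $d^2g^2$ codes of its pairs $q\in B_j^2$. It takes $O(g^2\log g)$ time to compute. It determines the order of cell $(i,j)$ for every $A_i$ in the batch.

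There are $g^{O(g^2)}$ possible keys, which is at most $\sqrt n$ if $\delta$ is small enough. So a key can be used as an index into a table for this batch. Go through $B_1,\dots,B_k$. The first time a key occurs, sort the corresponding cells directly and store their orders in the table. This takes $g^{O(1)}$ time. For every $B_j$, keep a pointer to the entry for its key.

One batch takes time
$$O(kg^2\log g)+g^{O(1)}(\sqrt n+\log n)=O(ng\log g).$$
All batches together take $O(n^2\log g/g)$, and so does the search in Lemma 3. For our choice of $g$, this is
$$O\big(n^2(\log\log n)^{3/2}/(\log n)^{1/2}\big).$$
This proves part (b). $\square$

## 5. The decision tree

In this section only tests are counted.

**Proposition 4.** *Let $\Phi$ be a definable predicate on $\mathbb R^2\times\mathbb R^2$. Let $P$ and $Q$ be lists of $N$ elements of $A^2$ and $B^2$ respectively, where $n\le N\le n^2$. Then $O(N^{4/3}\log^2n)$ tests determine $\Phi$ on all of $P\times Q$.*

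This implies part (a). Let $P$ list the pairs in all the $A_i^2$, and let $Q$ list those in all the $B_j^2$. Then $N=kg^2=O(ng)$. Applying the proposition to each $\Phi_{ss'}$ gives the orders of all cells. With Lemma 3, the total depth is
$$O\big((ng)^{4/3}\log^2n+n^2\log g/g\big).$$
Taking $g=\lceil n^{2/7}/\log^{3/7}n\rceil$ gives $O(n^{12/7}\log^{10/7}n)$.

We turn to the proposition. Call each $p=(x,y)\in P$ a *point*. By Lemma 1, it suffices to compare $y$ with $\theta(q,x)$ for all $p$ and $q$, for each of $O(1)$ definable functions $\theta$. Fix one such $\theta$, write $q(x)=\theta(q,x)$, and call $q$ a *curve*. Two curves can be compared at all $x\in A$ by $O(1)$ scans, and the outcome changes only $O(1)$ times.

Set $t=2\lceil N^{1/3}\log n\rceil$, so that $t\le N$. We need a sample of $t$ curves that leaves no large vertical gap. A random sample would do with high probability. The next lemma, proved in §5.2, finds one deterministically.

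**Lemma 5 (sample).** *With $O(Nt)$ scans we can find a list $R$ of $t$ curves with the following property. For every $x\in A$, an interval of $\overline{\mathbb R}$ that contains no value $r(x)$, $r\in R$, contains $q(x)$ for only $O((N/t)\log^3n)$ curves $q\in Q$.*

### 5.1 Proof of Proposition 4

**Step 1: compare with the sample.** Find $R$. Compare every point, and every curve at all $x\in A$, with every curve of $R$. This takes $O(Nt\log n)$ tests.

The *level* of a value $v\in\overline{\mathbb R}$ at $x$ is the number of $r\in R$ with $r(x)<v$. We leave it undefined if $v$ equals some $r(x)$. The level of a point $(x,y)$ is the level of $y$ at $x$.

Call a pair $(p,q)$, with $p=(x,y)$, *open* if the levels of $y$ and $q(x)$ at $x$ are both defined and equal. We know which pairs are open. If a pair is not open, then some $r(x)$ lies weakly between $y$ and $q(x)$, so transitivity tells us how they compare. Only the open pairs remain.

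At a fixed $x$, the values of a given level form an interval containing no $r(x)$. By Lemma 5, each point is in $O((N/t)\log^3n)$ open pairs. Writing $e_q$ for the number of open pairs containing $q$, we get
$$\sum_{q\in Q}e_q=O\big((N^2/t)\log^3n\big).\tag{1}$$

**Step 2: sort the points.** List the points whose level is defined, ordered first by level and then by $x$. This needs no new tests.

*For each curve $q$, the points that form open pairs with $q$ occupy $O(t)$ contiguous segments of this list.*

Indeed, the comparison of $q$ with each sample curve changes outcome $O(1)$ times. So $A$ splits into $O(t)$ intervals, on each of which the level of $q(x)$ is either constant or undefined throughout. Consider one such interval $X$ on which the level is $\ell$. The open pairs with $x\in X$ come from exactly the points of level $\ell$ with $x\in X$. These points are consecutive in the list.

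Cut the list into *runs* of $t$ points, the last possibly shorter. A segment of length $e$ meets at most $2+e/t$ runs. Hence the open pairs containing $q$ involve only $O(t+e_q/t)$ runs.

**Step 3: search the runs.** The conditions $y<q(x)$ and $y>q(x)$ are definable predicates of $(p,q)$. Preprocess every run for both of them by Lemma 2. This takes $O(N/t)\cdot O(t^2\log n)=O(Nt\log n)$ tests.

For each curve $q$, compute its codes for each run in which it has an open pair. This settles all open pairs. By (1), the total number of tests is
$$O\Big(Nt\log n+\sum_{q\in Q}\Big(t+\frac{e_q}{t}\Big)\log n\Big)
=O\Big(Nt\log n+\frac{N^2\log^4n}{t^2}\Big)
=O(N^{4/3}\log^2n).\qquad\square$$

### 5.2 Proof of Lemma 5

We use **Hoeffding's inequality** [16] in the following form. A sum of at most $s$ independent fair bits falls more than $\sqrt{\lambda s}$ below its mean with probability at most $e^{-2\lambda}$. Put $\lambda=\ln(nt^2)=O(\log n)$.

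**Halving a group.** Given a group of $t$ curves, compare every two of them at all $x\in A$, using $O(t^2)$ scans. Call a subset of the group a *range* if it consists of the curves with $q(x)\in I$, for some $x\in A$ and some interval $I$. There are at most $nt^2$ nonempty ranges, and we now know them all.

Pair up the curves of the group, and keep one curve from each pair, independently and uniformly at random. The number kept from a range $S$ has mean $|S|/2$. It is a constant plus a sum of at most $|S|$ independent fair bits. Since $nt^2e^{-2\lambda}<1$, some choice keeps at least
$$|S|/2-\sqrt{\lambda|S|}\tag{2}$$
curves from every range $S$. Take the lexicographically first such choice. Finding it requires no tests.

**Repeating.** Pad $Q$ with copies of its curves until its length is $2^mt<2N$ for some integer $m\ge0$. In each round, split the current list into groups of $t$ and halve every group. After $m$ rounds, $t$ curves remain, and they form $R$. The number of groups halves in each round, so the total number of scans is $O(2^mt^2)=O(Nt)$.

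**Bounding a gap.** Fix $x\in A$ and an interval $I$ containing no $r(x)$, $r\in R$. After $h$ rounds there are $2^{m-h}$ groups. Let $u_h$ be the average, over these groups, of the number of curves with $q(x)\in I$.

Sum (2) over the groups, use concavity of the square root, and divide by the new number of groups. This gives
$$u_{h+1}\ge u_h-2\sqrt{\lambda u_h}.$$
Therefore $\sqrt{u_h}-\sqrt{u_{h+1}}\le2\sqrt\lambda$. This is trivial if $u_h=0$, and otherwise follows on dividing $u_h-u_{h+1}$ by $\sqrt{u_h}+\sqrt{u_{h+1}}$.

Since $u_m=0$, we obtain $u_0\le4\lambda m^2=O(\log^3n)$. The number of curves of $Q$ with $q(x)\in I$ is thus at most $2^mu_0=O((N/t)\log^3n)$. $\square$

This completes the proof of the theorem.
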